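\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\caly}{\mathcal{Y}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Gr}{Gr}

\title{Supersingular abelian varieties with smooth theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the singularities of theta divisors along the Newton polygon strata of the moduli space of principally polarized abelian varieties in characteristic $p$.
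For every $p \geq 5$ and every dimension, we prove that there is a supersingular principally polarized abelian variety whose theta divisor is smooth.
Consequently, no Newton polygon stratum is contained in the Andreotti--Mayer locus.
When $p=3$, we prove the analogous statement for the $p$-rank strata.
\end{abstract}

\maketitle

\section{Introduction}

Suppose $(A,\Theta)$ is a principally polarized abelian variety of dimension $g$ over an algebraically closed field.
Let $\cala_g$ be the moduli space of such pairs.
The \emph{Andreotti--Mayer locus} $N_0 \subset \cala_g$ is the closed subset where the theta divisor $\Theta$ is singular.

Over $\CC$, Andreotti and Mayer used the heat equation to prove that $N_0 \neq \cala_g$ \cite{AM}.
For $g \geq 4$, the locus $N_0$ is a divisor. Its class was computed by Mumford \cite{Mu}, and it has two irreducible components by \cite{De}.

In characteristic $p$, the space $\cala_g$ is stratified by the Newton polygon, and one can ask whether the theorem of Andreotti and Mayer holds on each stratum.
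The essential case is the smallest stratum, the supersingular locus $\cals_g$, which has dimension $\lfloor g^2/4 \rfloor$.
Another question about the general point of $\cals_g$, Oort's conjecture on its automorphism group, was settled recently \cite{Vi,KY}.

For $g \leq 3$ and $p$ odd, a smooth supersingular theta divisor can be obtained from the Jacobian of a supersingular curve, taken non-hyperelliptic when $g=3$ \cite{O91}.
For $g \geq 4$, the theta divisor of a Jacobian is always singular.
Reducing an abelian variety with complex multiplication gives examples for certain primes, but the excluded primes depend on $g$.
The results of Hacon \cite{Ha} and Hacon--Patakfalvi \cite{HP} restrict the singularities of theta divisors in characteristic $p$, but do not produce smooth ones.
To our knowledge, for fixed $p$ and arbitrary $g$, the question was open even for the much larger locus of $p$-rank $0$.

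There are two difficulties.
The heat equation is available in characteristic $p$ \cite{We}, but a singular point of the generic theta divisor might exist only over an inseparable extension, and then the argument of \cite{AM} does not apply.
Also, the $p$-rank $0$ locus is complete, so it admits no semi-abelian degenerations.
Our main result is:

\begin{theorem} \label{Tintro} [See Theorem~\ref{Tmain} and Corollary~\ref{Cnewton}]
Let $p \geq 5$ and $g \geq 1$.
There is a supersingular principally polarized abelian variety of dimension $g$ over $\overline{\FF}_p$ whose theta divisor is smooth.
The same is true for every symmetric Newton polygon of height $2g$. On each non-supersingular stratum, the theta divisor is smooth over a dense open subset.
\end{theorem}

For $p=3$, we obtain only a weaker statement, and we do not treat $p=2$.

\begin{theorem} \label{Tintro3} [See Theorem~\ref{Tp=3}]
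For all $0 \leq f \leq g$, there is a principally polarized abelian variety over $\overline{\FF}_3$ with dimension $g$, $p$-rank $f$ and smooth theta divisor.
\end{theorem}

We deform the power $E^g$ of a supersingular elliptic curve.
In Section~\ref{Stheta}, we show that the leading term of the theta function is the matching polynomial, or loop hafnian, of the Kodaira--Spencer matrix.
Expansions near products of elliptic curves go back to Poincar\'e, and were used over $\CC$ in \cite{FGS,GS}.
The deformation can be kept supersingular when the rows of the matrix agree in pairs.
So we need a smoothness theorem for matching polynomials of matrices of this special shape, in a setting where Bertini's theorem is not available.

In Section~\ref{Sboundary}, we prove the dimension bounds that replace Bertini's theorem.
The method is to intersect a complete subvariety with the boundary of an affine variety and to apply induction on that boundary.
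This method was used for $p$-rank strata of curves in \cite{FvG} and \cite[Theorem~4.3]{OPW}, and Mumford used a related boundary argument for singular theta divisors in \cite{Mu}.
In Section~\ref{Spairs}, we construct the matrix two rows at a time.

\section{Background}

Let $p$ be an odd prime and let $k=\overline{\FF}_p$.
A \emph{general} point of an irreducible variety is a point of a suitable dense open subset.

We write $K$ for an algebraic closure of a field of Laurent series over $k$, with its absolute value, and use a bar for reduction to $k$.
A $K$-point of a projective $k$-variety specializes to a $k$-point.
We evaluate sections of a line bundle in a trivialization near that $k$-point, so their values have absolute value at most $1$.

\subsection{Newton polygon strata} \label{Snewton}

We use two facts.
The supersingular locus is contained in the closure of every Newton polygon stratum of $\cala_g$, and the $p$-rank $0$ locus is contained in the closure of every $p$-rank stratum \cite{O01}.
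Each non-supersingular Newton polygon stratum is irreducible \cite{CO}.

\subsection{Supersingular deformations} \label{Sdisplay}

Let $E$ be a supersingular elliptic curve over $k$, and give $E^g$ the product polarization.
Its covariant Dieudonn\'e module has a symplectic basis $X_1,\ldots,X_g,Y_1,\ldots,Y_g$ with $FX_i=Y_i$ and $FY_i=-pX_i$.
The $X_i$ reduce to a basis $e_1,\ldots,e_g$ of ${\rm Lie}(E^g)$.
A polarized deformation over $k[[t]]$ has a Kodaira--Spencer class $\sum S_{ij}\,e_i \otimes e_j$ at $t=0$, where $S$ is a symmetric matrix.

We recall the description of the universal deformation by displays \cite{No}, \cite{NO}, \cite[Section~1]{O00}.
Suppose $F$ has matrix
$\left(\begin{smallmatrix} A & pB \\ C & pD\end{smallmatrix}\right)$
in a symplectic basis whose last $g$ vectors lie in the image of $V$.
The universal polarized deformation is defined over $k[[\tau_{ij}]]$, where $\tau$ is a symmetric matrix of variables, and its Frobenius has matrix
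\[\begin{pmatrix} A+[\tau]C & p(B+[\tau]D) \\ C & pD \end{pmatrix}.\]
Here $[\tau]$ is the matrix of Teichm\"uller lifts.
Up to sign, the Kodaira--Spencer matrix of an arc $\tau(t)$, in the corresponding basis of the Lie algebra, is $\tau'(0)$.

\begin{definition}
A symmetric $g \times g$ matrix $T$ is \emph{paired} if $T_{2i-1,j}=T_{2i,j}$ whenever $2i<j$.
\end{definition}

The next lemma is a form of the triangular deformations used in \cite{O00,O01}.

\begin{lemma} \label{Lssarc}
Suppose $T$ is paired.
There is a polarized deformation of $E^g$ over $k[[t]]$ with supersingular generic fiber, whose Kodaira--Spencer matrix satisfies $S_{ij}=c_ic_jT_{ij}$ for $i \neq j$, for some $c_1,\ldots,c_g \in k^*$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the Frobenius of $W(\FF_{p^2})$, and choose $\zeta \in W(\FF_{p^2})$ with $\zeta\sigma(\zeta)=-1$.
We also write $e_i$ for the standard basis of $W(\FF_{p^2})^g$.
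For $2i \leq g$, let
\[a_i=e_{2i-1}+\zeta e_{2i}, \qquad a_{g+1-i}=(e_{2i-1}-\zeta e_{2i})/2.\]
If $g$ is odd, let $a_{(g+1)/2}=e_g$.
Then $a_i \cdot \sigma(a_j)$ equals $1$ if $i+j=g+1$, and $0$ otherwise.
Thus the vectors $X_i'=\sum_l (a_i)_lX_l$ and $Y'_i=FX'_{g+1-i}$ form a symplectic basis.
In this basis, the universal deformation is given by
\[FX'_i=Y'_{g+1-i}+\sum_l [\tau_{l,g+1-i}]X'_l, \qquad FY'_{g+1-i}=-pX'_i.\]
Suppose $\tau_{lm}=0$ whenever $l+m>g$.
Then the span of the $X'_l$ and $Y'_{g+1-l}$ for $l \leq i$ is stable under $F$.
Each successive quotient has slope $1/2$, so the deformation is supersingular.

Let $c_j=1$ for $j$ odd and $c_j=\bar\zeta$ for $j$ even, and let $y_i=\sum_{j>2i}c_jT_{2i,j}e_j$. The tensor
\[S=\sum_{2i \leq g}\left(T_{2i-1,2i}\,\bar a_i \otimes \bar a_i+\bar a_i \otimes y_i+y_i \otimes \bar a_i\right)\]
has the required off-diagonal entries.
Since $y_i$ is in the span of the $\bar a_l$ with $i<l\leq g-i$, the tensor $S$ involves $\bar a_l \otimes \bar a_m$ only for $l+m \leq g$.
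Take $\tau$ to be $\pm t$ times the matrix of $S$ in the basis $\bar a_1, \ldots, \bar a_g$.
\end{proof}

\subsection{Transversality} \label{Stransverse}

Let $Y$ be a projective variety and let $\mathcal{V}$ be the space of sections of a line bundle on $Y$. Fix a linear subspace $\mathfrak{d} \subset {\rm End}(\mathcal{V})$.

\begin{definition}
A section $s \in \mathcal{V}$ is \emph{critical} at $y \in Y$ if $s$ and $\delta s$ vanish at $y$ for all $\delta \in \mathfrak{d}$.
Let $\Deg(s_0,\ldots,s_m)$ be the set of common zeros of $s_0,\ldots,s_m$ at which some $\sum \lambda_is_i$ is critical, with the $\lambda_i$ not all zero.
The tuple $(s_0,\ldots,s_m)$ is \emph{transverse} if this set is empty.
\end{definition}

The condition $y \in \Deg(s_0,\ldots,s_m)$ is closed in $\mathcal{V}^{m+1} \times Y$.
So transversality is an open condition on the tuple, and $\dim \Deg$ is upper semi-continuous.
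An invertible linear change of the tuple does not change $\Deg$.

\begin{lemma} \label{L2to1}
Let $\delta \in \mathfrak{d}$. If $s$ is nowhere critical and $(s,\delta s,\delta^2s)$ is transverse, then $(s,\delta s)$ is transverse.
\end{lemma}

\begin{proof}
At a point of $\Deg(s,\delta s)$, some section $\delta s+cs$ is critical. Applying $\delta$ shows that $\delta^2s$ vanishes there, so the point is in $\Deg(s,\delta s,\delta^2 s)$.
\end{proof}

\subsection{The matching polynomial}

Let $I$ be a set of size $n$ and let $T$ be a symmetric matrix indexed by $I$. Its diagonal entries play no role.
Let $X=(\PP^1)^I$, with coordinates $(z_i:w_i)$. The \emph{boundary} of $X$ is the union of the divisors $w_i=0$. Define
\[H=H_T=\sum_M\ \prod_{\{i,j\} \in M}T_{ij}w_iw_j \prod_{i \text{ not covered by } M} z_i,\]
where $M$ ranges over all sets of disjoint two-element subsets of $I$.
This is a section of $\mathcal{O}(1,\ldots,1)$.

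Let $\del_i=w_i\,\del/\del z_i$ and, for $v \in k^I$, let $\del_v=\sum v_i\del_i$.
These operators commute, and $\del_i^2=0$ on sections of $\mathcal{O}(1,\ldots,1)$.
We write $H_v=\del_vH$, $H_{uv}=\del_u\del_vH$, and so on.
On $X$, we always take $\mathfrak{d}=\{\del_v \mid v \in k^I\}$.
Replacing $T_{ij}$ by $c_ic_jT_{ij}$, with $c_i \in k^*$, only rescales the $w_i$. So it does not affect whether $H$ has a critical point.

\begin{notation} \label{Nprime}
Given $j \in I$, let $I'=I-\{j\}$, $n'=n-1$ and $X'=(\PP^1)^{I'}$.
Let $T'$ be the submatrix of $T$ indexed by $I'$, let $G=H_{T'}$, and let $a=(T_{ij})_{i \in I'}$.
Write $v=(v_j,v')$ for $v \in k^I$.
Sorting the matchings according to the partner of $j$ gives
\begin{equation} \label{Erec}
H=z_jG+w_jG_a, \qquad \del_jH=w_jG.
\end{equation}
On the boundary divisor $w_j=0$, which we identify with $X'$, the section $H$ restricts to $G$ and the operator $\del_v$ restricts to $\del_{v'}$.
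\end{notation}

\section{Theta divisors near a product of elliptic curves} \label{Stheta}

\begin{proposition} \label{Ptheta}
Consider a polarized deformation of $E^g$ over $k[[t]]$ with Kodaira--Spencer matrix $S$.
If $H_S$ is nowhere critical, then the theta divisor of the geometric generic fiber is smooth.
\end{proposition}

\begin{proof}
Let $\Lambda=W(k)$ and lift $E$ to $\tilde E$ over $\Lambda$.
The moduli stack is smooth over $\Lambda$, so the deformation lifts to $\Lambda[[t]]$ with fiber $\tilde E^g$ at $t=0$.
Let $\tilde S$ be the Kodaira--Spencer matrix of this lift, for a basis lifting $e_1,\ldots,e_g$. It reduces to $S$.
The line bundles inducing the polarization form a smooth scheme, so $\sum_i {\rm pr}_i^{-1}(0)$ extends to a relative theta divisor.

Fix $P \in E^g(k)$, and let $I=\{i \mid P_i=0\}$.
Lift each $P_i$ to $\tilde E(\Lambda)$, using the origin if $i \in I$.
The complete local ring of the family at $P$ is $\Lambda[[t,x_1,\ldots,x_g]]$, where $x_i \bmod t$ is a parameter on the $i$th factor at the lifted point. For $i \in I$, we normalize $dx_i$ to be dual to the lift of $e_i$.
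Let $\Phi$ be a local equation of the theta divisor. Set $t=s^2$, and consider the ideals
\[\mathfrak{a}=\prod_{i \in I}(s,x_i), \qquad \mathfrak{n}=(s,x_1,\ldots,x_g).\]
Let $\tilde S_I$ be the submatrix indexed by $I$. We claim that, for some $\epsilon \in \Lambda$,
\begin{equation} \label{Elead}
\Phi \equiv \epsilon\, H_{\pm \tilde S_I}\big|_{z_i=x_i,\ w_i=s} \pmod{\mathfrak{n}\mathfrak{a}}.
\end{equation}

Since $\mathfrak{n}\mathfrak{a}$ is a monomial ideal, this can be checked after choosing an embedding $\Lambda \subset \CC$.
The family then comes from a formal arc $\tau(t)$ in the Siegel upper half space, with $\tau(0)$ diagonal.
In the analytic coordinates $y_i$, its Kodaira--Spencer matrix is $\pm\tau'(0)/2\pi \sqrt{-1}$; see \cite[Section~III.9]{FC}.
After a translation that is trivial at $t=0$, the equation $\Phi$ is a unit times
\[\exp\Big(\frac{1}{2\pi \sqrt{-1}}\sum_{i<j}\tau_{ij}\frac{\del^2}{\del y_i\del y_j}\Big)\prod_{i=1}^g\vartheta(y_i,\tau_{ii}),\]
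where $\vartheta$ is the odd Jacobi theta function. This formula is immediate from the theta series.
For $i \in I$, the coordinate $y_i$ is a non-zero multiple of $x_i$ modulo $(x_i^2,t)$, and $\vartheta$ has a simple zero at $y_i=0$. For $i \notin I$, the factor $\vartheta(y_i,\tau_{ii})$ is a unit.

The terms of the exponential are indexed by multigraphs on $\{1,\ldots,g\}$.
Each edge contributes a multiple of $s^2$, and we assign one factor $s$ to each endpoint.
A vertex $i \in I$ then contributes an element of $(s,x_i)$, which lies in $\mathfrak{n}\cdot(s,x_i)$ if its degree is at least $2$.
A vertex $i \notin I$ of positive degree contributes an element of $\mathfrak{n}$.
Only matchings of $I$ survive modulo $\mathfrak{n}\mathfrak{a}$, and this proves \eqref{Elead}.
On the closed fiber, $\Phi$ is a unit times $\prod_{i \in I}x_i$, so $\epsilon \in \Lambda^*$.

Now reduce modulo $p$. Suppose the generic theta divisor has a singular $K$-point, and let $P$ be its specialization.
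By \eqref{Elead},
\[\Phi=\sum_{J \subset I}\varphi_J(s,x)\,s^{\#(I-J)}\prod_{i \in J}x_i,\]
where the constant terms of the power series $\varphi_J$ are the coefficients of $\epsilon H_{\pm S_I}$.
At the singular point, write $(x_i,s)=\rho_i(z_i,w_i)$ with $\max\{|z_i|,|w_i|\}=1$, for $i \in I$. Note that $|\rho_i|<1$.
Divide the equations $\Phi=0$ and $\rho_i\,\del \Phi/\del x_i=0$ by $\prod_{l \in I}\rho_l$ and reduce to $k$.
The derivatives of the $\varphi_J$ drop out, so $H_{\pm S_I}$ and its derivatives in the $z_i$ vanish at $(\bar z_i:\bar w_i)_{i \in I}$.
Setting $w_i=0$ for $i \notin I$ gives a critical point of $H_{\pm S}$.
The sign can be removed by rescaling, which is a contradiction.
\end{proof}

\section{The matching hypersurface and its boundary} \label{Sboundary}

\begin{definition}
A vector $v \in k^I$ is \emph{regular} if $(H,H_v,H_{vv})$ is transverse.
Suppose $H=H_T$ is nowhere critical.
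Then $T$ is \emph{fair} if $(H,H_v)$ is transverse for some $v$, and $T$ is \emph{good} if there is a regular vector.
\end{definition}

In each case, the condition then holds for general $v$.
A good matrix is fair by Lemma~\ref{L2to1}.
Restricting to the boundary shows that $T'$ is fair (resp.\ good) if $T$ is.
If $H$ is nowhere critical, then \eqref{Erec} shows that
\begin{equation} \label{EGa}
(G,G_a) \text{ is transverse.}
\end{equation}

Suppose $T$ is fair, and let $D \subset X$ be the zero locus of $H$.
For $x \in D$, consider the hyperplane $L_x=\{v \in k^I \mid H_v(x)=0\}$.
It carries the symmetric bilinear form $q_x(u,v)=H_{uv}(x)$, defined up to a scalar.
Let $R_x \subset L_x$ be the radical of $q_x$.
Then $v \in R_x$ if and only if $H_v+cH$ is critical at $x$ for some $c$.
Let $D_r \subset D$ be the locus where $q_x$ has rank $r$.
For a zero $x' \in X'$ of $G$, the symbols $L_{x'}$, $q_{x'}$, $R_{x'}$ refer to $T'$.

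\subsection{Intersection with the boundary}

\begin{lemma} \label{Lmove}
Let $\Delta$ be an irreducible variety, and let $Z \subset \Delta \times X$ be a closed subset whose fibers over $\Delta$ all have dimension at least $d \geq 1$.
Then there is $j \in I$ such that the map $Z \to \Delta \times \PP^1$ given by $(z_j:w_j)$ is surjective, with all fibers of dimension at least $d-1$.
\end{lemma}

\begin{proof}
Choose a component of $Z$ that dominates $\Delta$ and has dimension at least $\dim \Delta+d$.
On it, some $z_j/w_j$ is transcendental over $k(\Delta)$.
The map from this component to $\Delta \times \PP^1$ is proper and dominant.
\end{proof}

\begin{proposition} \label{Prank}
If $T$ is fair, then $\dim D_r \leq r$ for all $r$.
\end{proposition}

\begin{proof}
Consider the closed set
\[\calk=\{(x,[v]) \in D \times \PP^{n-1} \mid v \in R_x\}.\]
Since $\dim D=n-1$ and $\dim R_x=n-1-r$ on $D_r$, it suffices to prove $\dim \calk \leq n-2$.
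We use induction on $n$. When $n \leq 1$, the set $\calk$ is empty.

Suppose $Z$ is a component of $\calk$ of dimension at least $n-1$, and let $\Delta \subset \PP^{n-1}$ be its image.
Since $T$ is fair, $\Delta \neq \PP^{n-1}$, so the fibers of $Z \to \Delta$ have positive dimension.
Choose $j$ as in Lemma~\ref{Lmove}.
Then $Z_\infty=Z \cap \{w_j=0\}$ is non-empty, of dimension at least $n-2$.

Let $e_j \in k^I$ be the $j$th basis vector, and suppose $[e_j] \notin \Delta$.
Then $(x,[v]) \mapsto (x',[v'])$ defines a map from $Z_\infty$ to the set $\calk'$ attached to $T'$.
Its fibers are closed subsets of lines through $[e_j]$ that omit $[e_j]$, so they are finite.
This contradicts $\dim \calk' \leq n-3$.

Thus $[e_j] \in \Delta$. By the choice of $j$, there is a point of $Z$ with $v=e_j$ and $(z_j:w_j)=(0:1)$.
On this slice, $(H,H_v)$ restricts to $(G_a,G)$ by \eqref{Erec}. This contradicts \eqref{EGa}.
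\end{proof}

\begin{lemma} \label{LSigma}
Suppose $T$ is fair and $j \in I$. For $b \in k^{I'}$, let $\Sigma(b)=\Deg(G,G_a,G_b)$.
Then the set of pairs $(b,x')$ with $x' \in \Sigma(b)$ has dimension at most $n'$.
\end{lemma}

\begin{proof}
By \eqref{EGa}, if $x' \in \Sigma(b)$, then $b \in R_{x'}+ka$.
By Proposition~\ref{Prank} for $T'$, the pairs for which $q_{x'}$ has rank $r$ form a set of dimension at most $r+(n'-1-r)+1$.
\end{proof}

\begin{lemma} \label{Lsurface}
Suppose $T$ is good and $\Delta \subset k^I$ is an irreducible hypersurface.
Then $\dim \Deg(H,H_u,H_{uu}) \leq 2$ for general $u \in \Delta$.
\end{lemma}

\begin{proof}
If not, choose $j$ as in Lemma~\ref{Lmove} with $d=3$.
The fiber over $w_j=0$ shows that $u'$ is not regular for $T'$, for every $u \in \Delta$.
Hence $\Delta=k \times \Delta'$ for a hypersurface $\Delta' \subset k^{I'}$.

Take $u=(t,u') \in \Delta$ with $t \neq 0$, and restrict to $(z_j:w_j)=(0:1)$. By \eqref{Erec},
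\[\dim \Deg\big(G_a,\ G+G_{au'}/t,\ G_{u'}+G_{au'u'}/2t\big) \geq 2.\]
By semi-continuity at $1/t=0$, we have $\dim \Sigma(u') \geq 2$ for all $u' \in \Delta'$.
This contradicts Lemma~\ref{LSigma}.
\end{proof}

\subsection{General planes}

Let $\Gr$ be the Grassmannian of planes $\Pi \subset k^I$. It has dimension $2n-4$.
If $n \leq 2$, then $H,H_u,H_v$ have no common zero for general $(u,v)$, and all the statements of this subsection hold trivially.
So we assume $n \geq 3$ in the proofs.
Since $D_0$ is finite, a general plane is not contained in $L_x$ for any $x \in D_0$.

For $r \geq 1$, let $\caly_r$ be the set of triples $(x,u,y)$ with $x \in D_r$, $u,y \in L_x$ and $u \neq 0$, such that
$H_{uu}+H_y+cH$ is critical at $x$ for some $c$.
For such a triple, $q_x(u,u)=0$, and $y$ is determined modulo $R_x$ by $(x,u)$. Therefore
\begin{equation} \label{EY}
\dim \caly_r \leq r+(n-2)+(n-1-r)=2n-3.
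\end{equation}

\begin{lemma} \label{Lplane}
Let $(u,v) \in k^I \times k^I$ be general.
\begin{enumerate}
\item If $T$ is fair, then $(H,H_u,H_v)$ is transverse.
\item If $T$ is good, then $(H,H_u,H_v,H_{uu})$ is transverse.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the span of $u$ and $v$.
If (1) fails at $x$, then $\Pi \subset L_x$ and $\Pi \cap R_x \neq 0$.
Such planes form a family of dimension at most $\dim \calk+(n-3) \leq 2n-5$.

If (2) fails at $x$, then by (1) there is $y \in \Pi$ with $(x,u,y) \in \caly_r$ for some $r \geq 1$.
Since $u$ is regular, $y \notin ku$. So the triple determines the pair $(u,\Pi)$.
The pairs with $u \in \Pi$ form a variety of dimension $2n-2$, which contradicts \eqref{EY}.
\end{proof}

For the rest of this section, suppose $T$ is good.
We regard an element $P \in {\rm Sym}^2(\Pi)$ as a second order operator. For $[P] \in \PP({\rm Sym}^2\Pi) \simeq \PP^2$, let
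\[B(\Pi,P)=\Deg(H,H_u,H_v,PH),\]
where $u,v$ is any basis of $\Pi$.
For general $\Pi$, Lemma~\ref{Lplane}(2) shows that the set of $[P]$ with $B(\Pi,P) \neq \emptyset$ is a closed subset of $\PP^2$ that does not contain the conic of squares.
In particular,
\begin{equation} \label{Euv}
(H,H_u,H_v,H_{uv}) \text{ is transverse for general } (u,v).
\end{equation}

\begin{lemma} \label{Lisotropic}
Let $p \geq 5$ and let $\Pi$ be general.
There are only finitely many $[P]$ such that $q_x|_\Pi=0$ for some $x \in B(\Pi,P)$.
\end{lemma}

\begin{proof}
These $[P]$ form a closed subset of $\PP^2$. If it is infinite, then it contains a square $[u^2]$.
By Lemma~\ref{Lplane}(1), there is then $(x,u,y) \in \caly_r$ with $u,y \in \Pi \subset L_x$ and $q_x|_\Pi=0$.
We suppose that an irreducible family of such data $(x,u,y,\Pi)$ dominates $\Gr$, and find a contradiction.

\smallskip

\textbf{Case 1:} Suppose $y \notin ku$ in general.
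We may take the family to be stable under $(u,y) \mapsto (\lambda u,\lambda^2y)$, so its dimension is at least $2n-3$.
Since $u$ and $y$ span $\Pi$, each of the three terms in the bound \eqref{EY} is attained.
Thus, for a general member and with $x$ fixed, the vectors $u$ in the family are dense in a component $Q$ of the isotropic cone of $q_x$.

Applying $\del_u$ to the critical section gives $H_{uuu}(x)=-q_x(u,y)=0$. So the cubic form $u \mapsto H_{uuu}(x)$ vanishes on $Q$.
Since $p \neq 3$, differentiating it gives $H_{uue}(x)=0$ for every $e$ tangent to $Q$ at $u$. Hence $q_x(y,e)=0$ for these $e$.
If $r \geq 2$, this tangent space is $u^\perp$, so $y \in ku+R_x$.
If $r=1$, then $y \in R_x$ because $y$ is isotropic.

In both cases, some section $H_{uu}+\lambda H_u+cH$ is critical at $x$, so $u$ is not regular.
As this is a closed condition, no vector of $Q$ is regular.
But $\Pi \subset ku+R_x \subset Q$, and a general plane contains a regular vector.

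\smallskip

\textbf{Case 2:} Suppose $y \in ku$.
Then $x \in \Deg(H,H_u,H_{uu})$.
The points $[u]$ lie in a proper closed subset of $\PP^{n-1}$, and a general line contains one of them. So they are dense in a hypersurface.
By Lemma~\ref{Lsurface}, the pairs $(x,[u])$ form a family of dimension at most $n$.
We bound the dimension of the family of triples $(x,[u],\Pi)$.
\begin{itemize}
\item If $u \in R_x$, it is at most $\dim \calk+(n-3)$.
\item If $u \notin R_x$, then $r \geq 2$ and $\Pi/ku$ is a point of $\PP(u^\perp/ku) \simeq \PP^{n-4}$. For $r=2$, the dimension is at most $2+(n-3)+(n-4)$.
\item If $u \notin R_x$ and $r \geq 3$, then $q_x$ is non-zero on $u^\perp/ku$. The dimension is at most $n+(n-5)$.
\end{itemize}
Each bound is at most $2n-5<\dim \Gr$.
\end{proof}

\begin{lemma} \label{Lfinite}
For general $\Pi$, the set $B(\Pi,P)$ is finite for all but finitely many $[P]$.
\end{lemma}

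\begin{proof}
Suppose not. Then $n \geq 4$ by Lemma~\ref{Lplane}(1).
For general $\Pi$, there is a curve of $[P]$ with $\dim B(\Pi,P) \geq 1$, and it is not the conic of squares.
Factoring $P=uv$ gives an irreducible hypersurface $\Delta \subset k^I \times k^I$ on which $\dim \Deg(H,H_u,H_v,H_{uv}) \geq 1$.
It dominates $\Gr$, and it is stable under scaling $u$ and $v$ independently.

Choose $j$ as in Lemma~\ref{Lmove}.
The fiber over $w_j=0$, together with \eqref{Euv} for $T'$, shows that $\Delta=k^2 \times \Delta'$ for a hypersurface $\Delta' \subset k^{I'} \times k^{I'}$.
For general $(u',v') \in \Delta'$, let $\Pi'$ be their span, and let $b=u'+v'$ and $e=u'-v'$.
Each of $(b,\Pi')$ and $(e,\Pi')$ is a general pair consisting of a vector and a plane containing it.
So Lemma~\ref{LSigma} implies:
\begin{equation} \label{Estar}
\Sigma(b) \text{ and } \Sigma(e) \text{ are finite, and contain no point } x' \text{ with } \Pi' \subset L_{x'}.
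\end{equation}
Also $a,b,e$ are linearly independent, because $n' \geq 3$ and $a \neq 0$ by \eqref{EGa}.

Take $u=(t,u')$ and $v=(t,v')$. At $1/t=0$, the tuple $(H,\ H_u/t,\ H_u-H_v,\ H_{uv}/t)$ specializes to
\[(z_jG+w_jG_a,\ w_jG,\ z_jG_e+w_jG_{ae},\ w_jG_b).\]
By the choice of $j$, the set $\Deg$ of this tuple has a point $((z:1),x')$ for every $z \in k$.
At $x'$, the sections $G$, $G_a$, $G_b$ and $zG_e+G_{ae}$ vanish, and a non-trivial combination
\[\lambda(zG_e+G_{ae})+\mu G_b+\nu G_a+cG\]
is critical. The condition coming from $\del_j$ is that $\lambda G_e(x')=0$.

If $\lambda=0$, then $x' \in \Sigma(b)$. By \eqref{Estar}, $G_e(x') \neq 0$, so $x'$ determines $z$, and this happens for only finitely many $z$.
For the other values of $z$, we take $\lambda=1$, and then $\Pi' \subset L_{x'}$.
If $\mu=0$ for infinitely many $z$, then specializing to $1/z=0$ gives a point $x' \in \Sigma(e)$ with $\Pi' \subset L_{x'}$, contradicting \eqref{Estar}.
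So, for almost all $z$, there is $x'$ such that
\begin{equation} \label{Eae}
a,e,y \in L_{x'} \quad \text{and} \quad G_{ae}+G_y+cG \text{ is critical at } x' \text{ for some } c,
\end{equation}
where $y=ze+\mu b+\nu a$ and $\mu \neq 0$.

We count the triples $(x',e,y)$ satisfying \eqref{Eae} in two ways.
For any of them, $q_{x'}(a,e)=0$, and $a \notin R_{x'}$ by \eqref{EGa}. Also $y$ is determined modulo $R_{x'}$ by $(x',e)$.
So they form a set of dimension at most $r+(n'-2)+(n'-1-r)=2n'-3$.

On the other hand, we found such a triple for general $(u',v',z)$ in the variety $\Delta' \times k$, of dimension $2n'$.
Given $(e,y)$, the plane $\Pi'$ contains $e$ and lies in the span of $a,e,y$, so it varies in at most one parameter.
Given $(e,\Pi')$, the pair $(u',v')$ varies in $(2n'-1)-(2n'-2)=1$ parameter, and then $y$ determines $z$.
So these triples form a set of dimension at least $2n'-2$, which is a contradiction.
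\end{proof}

\begin{proposition} \label{Pquadric}
Let $p \geq 5$, let $(u,v)$ be general, and let $\Pi$ be its span.
Let $P=\alpha u^2+\beta uv+\gamma v^2$, where $\beta \neq 0$ and $\beta^2 \in \{\alpha\gamma,-8\alpha\gamma\}$.
Then, for all such $P$, there is no $x \in B(\Pi,P)$ with $\alpha H_{uu}(x)=\gamma H_{vv}(x)$.
\end{proposition}

\begin{proof}
Fix a general plane $\Pi$. Its bases form a variety of dimension $4$.
If the conclusion fails for a basis, then after rescaling $v$ we can assume that $\alpha=\gamma=1$ and $\beta^2 \in \{1,-8\}$.
So it suffices to fix such a $\beta$ and to show that the bases for which it fails form a set of dimension at most $2$.

Since $p \geq 5$, we have $\beta \neq \pm 2$.
So $u^2+\beta uv+v^2=\ell_1\ell_2$, where $\ell_1,\ell_2$ are independent linear combinations of $u,v$, and neither divides $u^2-v^2$.
Thus $u^2-v^2=c_1\ell_1^2+c_0\ell_1\ell_2+c_2\ell_2^2$ for constants with $c_1c_2 \neq 0$.
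Given $[P]=[u_1u_2]$, the bases that produce it are given by $\ell_i=s_iu_i$ with $s_i \in k^*$, up to exchanging $u_1$ and $u_2$.
They form a set of dimension $2$, so we may discard finitely many $[P]$.

By Lemmas~\ref{Lisotropic} and \ref{Lfinite}, the remaining pairs $([P],x)$ with $x \in B(\Pi,P)$ form a set of dimension at most $1$, and satisfy $q_x|_\Pi \neq 0$.
Since $q_x(u_1,u_2)=0$, the last condition of the proposition reads
\[c_1s_1^2q_x(u_1,u_1)+c_2s_2^2q_x(u_2,u_2)=0.\]
This is a non-trivial equation in $(s_1,s_2)$, so the total dimension is at most $2$.
\end{proof}

\section{Paired matrices} \label{Spairs}

In this section, $p \geq 5$. We enlarge a good matrix by two indices whose rows agree.

\subsection{Two operators of order two}

For polynomials $\phi(\xi)$ and $\psi(\eta)$ of degree at most $2$, let
\[\Omega_t(\phi,\psi)=\phi\psi+t\phi'\psi'+\tfrac{t^2}{2}\phi''\psi''=\exp(t\del_\xi\del_\eta)(\phi\psi).\]
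Given $u,v \in k^I$, a polynomial in $\xi,\eta$ acts on $H$ through $\xi=\del_u$ and $\eta=\del_v$.

\begin{proposition} \label{Pkey}
Suppose $T$ is good and $(u,v)$ is general. For all but finitely many $t \in k$, there are no $x \in X$ and non-zero $\phi,\psi$ such that:
\begin{enumerate}
\item $\Omega_t(\phi,\psi)H$ is critical at $x$; and
\item $\Omega_t(\phi_1,\psi)H$ and $\Omega_t(\phi,\psi_1)H$ vanish at $x$, for all $\phi_1,\psi_1$ of degree at most $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set of $t$ for which there is a solution is closed.
If it is infinite, there is a solution over $K$ with $|t|>1$.
Scale $\Omega=\Omega_t(\phi,\psi)=\sum \Omega_{ij}\xi^i\eta^j$ so that $\max|\Omega_{ij}|=1$.
Then $\bar\Omega \neq 0$, and $\bar\Omega H$ is critical at $\bar x$.

\smallskip

\textbf{Step 1: the shape of $\bar\Omega$.}
The coefficients $M_{ij}$ of $\phi\psi=\exp(-t\del_\xi\del_\eta)\Omega$ form a matrix of rank $1$. So do the elements $N_{ij}=t^{(i+j-2)/2}M_{ij}$.
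Let $m=t\Omega_{22}$, $\nu_1=t^{1/2}\Omega_{21}$ and $\nu_2=t^{1/2}\Omega_{12}$.
Up to terms of absolute value less than $1$,
\[(N_{ij})_{0 \leq i,j \leq 2}=\begin{pmatrix} 2m-\Omega_{11} & -2\nu_2 & \Omega_{02} \\ -2\nu_1 & \Omega_{11}-4m & \nu_2 \\ \Omega_{20} & \nu_1 & m\end{pmatrix}.\]
The relation $N_{00}N_{22}=N_{20}N_{02}$ gives $|m| \leq 1$.
Then $N_{10}N_{21}=N_{20}N_{11}$ gives $|\nu_1| \leq 1$, and similarly $|\nu_2| \leq 1$.
Therefore $\bar\Omega$ has total degree at most $2$. Write
\[\bar\Omega=\alpha\xi^2+\beta\xi\eta+\gamma\eta^2+\lambda\xi+\mu\eta+c.\]
Reducing the three principal $2 \times 2$ minors gives
\[\bar m(2\bar m-\beta)=\alpha\gamma, \qquad \bar\nu_1\bar\nu_2=\bar m(\beta-4\bar m), \qquad 4\bar\nu_1\bar\nu_2=(2\bar m-\beta)(\beta-4\bar m).\]
By the last two equations, $\beta=4\bar m$ or $\beta=-2\bar m$. By the first,
\begin{equation} \label{Ebeta}
\beta^2 \in \{-8\alpha\gamma,\ \alpha\gamma\}.
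\end{equation}

\textbf{Step 2: the equations at $\bar x$.}
Say that a polynomial $\Omega_1$ \emph{vanishes} at a point if $\Omega_1H$ does.
For $0 \leq j \leq i \leq 2$, take $\phi_1=\xi^j\phi^{(i)}$ and $\psi_1=\eta^j\psi^{(i)}$ in (2).
This shows that
\[(\xi+t\del_\eta)^j\del_\xi^i\Omega \quad \text{and} \quad (\eta+t\del_\xi)^j\del_\eta^i\Omega\]
vanish at $x$.
Dividing by $t^j$ and reducing, we see that all partial derivatives of $\bar\Omega$, of all orders, vanish at $\bar x$.
One of them is a non-zero constant, so $H(\bar x)=0$.
Subtracting the two polynomials with $i=j=1$ shows that
\begin{equation} \label{Etorus}
(\xi\del_\xi-\eta\del_\eta)\bar\Omega=2\alpha\xi^2-2\gamma\eta^2+\lambda\xi-\mu\eta
\end{equation}
also vanishes at $\bar x$.

\smallskip

\textbf{Step 3: the contradiction.} We evaluate all sections at $\bar x$.

Suppose $\alpha=\beta=\gamma=0$. The vanishing of $\bar\Omega$ and \eqref{Etorus} gives $\lambda H_u=\mu H_v=0$.
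So one of the tuples $(H)$, $(H,H_u)$, $(H,H_v)$, $(H,H_u,H_v)$ is not transverse. This contradicts the fairness of $T$ or Lemma~\ref{Lplane}(1).

Suppose $\beta=0$ and $(\alpha,\gamma) \neq (0,0)$. By \eqref{Ebeta} and symmetry, we may assume $\alpha=1$ and $\gamma=0$.
Then $H_u=0$, $H_{uu}+\mu H_v=0$ and $2H_{uu}-\mu H_v=0$.
Since $p \neq 3$, we get $H_{uu}=\mu H_v=0$.
If $\mu=0$, then $u$ is not regular. If $\mu \neq 0$, this contradicts Lemma~\ref{Lplane}(2).

Suppose $\beta \neq 0$. Then $\beta^2 \neq 4\alpha\gamma$ by \eqref{Ebeta}, so the first derivatives of $\bar\Omega$ give $H_u=H_v=0$.
Hence $\bar x \in B(\Pi,\alpha u^2+\beta uv+\gamma v^2)$, and $\alpha H_{uu}=\gamma H_{vv}$ by \eqref{Etorus}.
This contradicts Proposition~\ref{Pquadric}.
\end{proof}

\subsection{The inductive step}

\begin{lemma} \label{Ltwin}
In the setting of Section~\ref{Stransverse}, let $\delta \in \mathfrak{d}$.
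Suppose $s$ is nowhere critical and $(s,\delta s,\delta^2s)$ is transverse.
On $(\PP^1)^2 \times Y$, use the operators spanned by $\del_1$, $\del_2$ and $\mathfrak{d}$.
Then, for all but finitely many $\kappa \in k$, the section
\[s^+=(z_1+w_1\delta)(z_2+w_2\delta)s+\kappa w_1w_2s\]
is nowhere critical.
\end{lemma}

\begin{proof}
Let $s_i=\delta^is$. The pair $(s_0,s_1)$ is transverse by Lemma~\ref{L2to1}, so there are no critical points with $w_1w_2=0$.
At a critical point with $w_1=w_2=1$,
\[z_1s_0+s_1=z_2s_0+s_1=z_2s_1+s_2+\kappa s_0=0.\]
If $s_0=0$, this contradicts the transversality of $(s_0,s_1,s_2)$. So $z_1=z_2=z$, and
\[s_1=-zs_0, \qquad s_2=(z^2-\kappa)s_0, \qquad (z^2+\kappa)s_0+2zs_1+s_2 \text{ is critical.}\]

If this happens for infinitely many $\kappa$, then it happens over $K$ with $|\kappa|>1$.
Then $|z|>1$ or $|z^2-\kappa|>1$, so $|s_0|<1$.
If $|z^2+\kappa|>\max\{|z|,1\}$, then $s_0$ is critical at the specialized point, which is impossible.
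Otherwise $|z|>1$, $|z^2+\kappa| \leq |z|$ and $|z^2-\kappa|=|z|^2$.
Then $|s_0| \leq |z|^{-2}$ and $|s_1|<1$.
Dividing the critical section by $z$ and reducing gives a point of $\Deg(s_0,s_1)$, which is also impossible.
\end{proof}

For $v \in k^I$ and $\kappa \in k$, let $T(v,\kappa)$ be the matrix obtained from $T$ by adding two new indices, denoted $1$ and $2$. Both new rows equal $v$ on $I$, and the entry in position $(1,2)$ is $\kappa$.

\begin{proposition} \label{Pstep}
If $T$ is good, then $T(v,\kappa)$ is good for some $v$ and $\kappa$.
\end{proposition}

\begin{proof}
Choose $(u,v)$ general, and choose $t$ as in Proposition~\ref{Pkey}.
By \eqref{Erec}, the matching polynomial of $T(v,\kappa)$ is
\[H^+=\psi(\del_v)H, \qquad \text{where } \psi=(z_1+w_1\eta)(z_2+w_2\eta)+\kappa w_1w_2.\]
Since $v$ is regular, $H^+$ is nowhere critical for general $\kappa$ by Lemma~\ref{Ltwin}.

We show that $\tilde u=(t,t,u)$ is regular.
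Let $Y=\PP^2 \times X$, where $\PP^2$ parametrizes the polynomials $\phi=\phi_0+\phi_1\xi+\phi_2\xi^2$.
Use the line bundle $\mathcal{O}(1,\ldots,1)$, and let $\mathfrak{d}$ be spanned by the $\del_i$ and the operators $\phi_l\,\del/\del\phi_m$.
A section $\sum \phi_l\sigma_l$ is nowhere critical on $Y$ exactly when $(\sigma_0,\sigma_1,\sigma_2)$ is transverse on $X$.
In particular, $s=\phi(\del_u)H$ is nowhere critical, because $u$ is regular.

Let $\delta \in \mathfrak{d}$ be the sum of $\del_v$ and $t$ times the operator that substitutes $\phi'$ for $\phi$.
For every $\psi$ of degree at most $2$, we have $\psi(\delta)s=\Omega_t(\phi,\psi)H$.
So Proposition~\ref{Pkey} says that $(s,\delta s,\delta^2s)$ is transverse.
By Lemma~\ref{Ltwin}, $s^+$ is nowhere critical for general $\kappa$.
For the displayed $\psi$, we have $(\del_1+\del_2)\psi=\psi'$, and so
\[s^+=\Omega_t(\phi,\psi)H=\phi(\del_{\tilde u})H^+.\]
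Thus $(H^+,H^+_{\tilde u},H^+_{\tilde u\tilde u})$ is transverse.
\end{proof}

\subsection{Existence of smooth theta divisors}

\begin{theorem} \label{Tmain}
Let $p \geq 5$ and $g \geq 1$. There is a supersingular principally polarized abelian variety of dimension $g$ over $\overline{\FF}_p$ whose theta divisor is smooth.
\end{theorem}

\begin{proof}
The matrices of size $0$ and $1$ are good, since their matching polynomials are $1$ and $z$.
By Proposition~\ref{Pstep}, placing the two new indices first at each step, there is a good paired matrix $T$ of size $g$.
Consider the supersingular deformation attached to $T$ in Lemma~\ref{Lssarc}.
Its Kodaira--Spencer matrix $S$ is a rescaling of $T$ off the diagonal, so $H_S$ is nowhere critical.
By Proposition~\ref{Ptheta}, the generic fiber has smooth theta divisor.
Thus the open subset $\cals_g-N_0$ of $\cals_g$ is non-empty, and so it has a point over $\overline{\FF}_p$.
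\end{proof}

\begin{corollary} \label{Cnewton}
If $p \geq 5$, then no Newton polygon stratum of $\cala_g$ is contained in $N_0$.
The complement of $N_0$ is open and dense in every non-supersingular stratum.
\end{corollary}

\begin{proof}
Since $N_0$ is closed, this follows from Theorem~\ref{Tmain} and the facts in Section~\ref{Snewton}.
\end{proof}

\section{Concluding remarks}

\subsection{The case $p=3$}

The hypothesis $p \neq 3$ is used in Lemma~\ref{Lisotropic} and in Propositions~\ref{Pquadric} and \ref{Pkey}.
For the $p$-rank, it is enough to add one index at a time.

\begin{theorem} \label{Tp=3}
Let $p$ be odd and $0 \leq f \leq g$. There is a principally polarized abelian variety over $\overline{\FF}_p$ with dimension $g$, $p$-rank $f$ and smooth theta divisor.
\end{theorem}

\begin{proof}
Suppose $T$ is fair and $(u,v)$ is general. We repeat the proof of Proposition~\ref{Pkey} with all the polynomials $\phi,\psi,\phi_1,\psi_1$ of degree at most $1$.
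The rank condition is now $(\Omega_{00}-t\Omega_{11})\Omega_{11}=\Omega_{10}\Omega_{01}$, so $\bar\Omega$ has total degree at most $1$.
Step 2 holds with $i \leq 1$. Only the first case of Step 3 occurs, and it requires only that $T$ be fair and $p$ be odd.

Thus, on $Y=\PP^1 \times X$ and with $s,\delta$ defined as in Proposition~\ref{Pstep}, the pair $(s,\delta s)$ is transverse for general $t$.
Enlarge $T$ by one index with row $v$. The new matching polynomial $H^+=zH+wH_v$ is nowhere critical.
So is $zs+w\delta s=\phi(\del_{\tilde u})H^+$, where $\tilde u=(t,u)$. Hence the enlarged matrix is fair.
By induction, there is a fair matrix $T$ of size $g$.

In the basis $X_i,Y_i$ of Section~\ref{Sdisplay}, the Hasse--Witt matrix of the universal deformation is $\tau$.
So the $p$-rank $0$ locus is the completion at $0$ of the cone $\mathcal{N}$ of symmetric matrices $S$ with $SS^{(p)}\cdots S^{(p^{g-1})}=0$.
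This cone has codimension $g$ by \cite{NO}, and it contains no non-zero diagonal matrix.
Its projection to the off-diagonal entries is therefore finite and surjective.
Choose $S \in \mathcal{N}$ with the same off-diagonal entries as $T$.
Proposition~\ref{Ptheta}, applied to the arc $\tau=tS$, proves the case $f=0$.
The other cases follow from Section~\ref{Snewton}.
\end{proof}

\subsection{Remaining cases}

We do not know whether Theorem~\ref{Tmain} holds for $p=2$ or $p=3$.
When $p=2$, the hypothesis of Proposition~\ref{Ptheta} already fails for $g=3$.
Indeed, the derivatives of $z_1z_2z_3+T_{23}z_1+T_{13}z_2+T_{12}z_3$ vanish where $z_iz_j=T_{ij}$, and its value there is $4z_1z_2z_3$.

Finally, $\cals_g$ is reducible in general.
Our proof shows that at least one of its components is not contained in $N_0$.
It does not determine whether this is true for every component.

\end{document}
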